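# Exotic liftings of algebraic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A smooth projective variety in characteristic $p$ may have many liftings to characteristic zero, and each of them gives a compact complex manifold. These manifolds have the same Betti numbers and Chern numbers, and their étale homotopy types agree away from $p$ [1]. On the other hand, S. Li has shown that their Hodge numbers can differ [10]. For simply connected surfaces the topology is very tightly constrained: if $p$ is odd, then 2-adic cohomology and Freedman's theorem [5] imply that any two simply connected liftings of a given surface are homeomorphic. It is natural to ask whether they must be diffeomorphic, as they would be if they were fibers of a smooth family over a connected complex base. As far as we know, neither this question nor the homeomorphism question for $p=2$ has been answered. We shall show that both answers are negative.

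Let $k=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and fix an embedding of an algebraic closure of $W[1/p]$ in $\mathbb C$. Our results hold for every such embedding. The letter $R$ denotes the ring of integers in a finite extension of $W[1/p]$, and $v$ is the valuation with $v(p)=1$. A *lifting* of a smooth connected projective surface $X$ over $k$ is a smooth projective $R$-scheme $\mathcal X$ with closed fiber $X$. We write $\mathcal X_{\mathbb C}$ for the resulting complex surface. Topological terms applied to a lifting refer to $\mathcal X_{\mathbb C}$.

**Theorem 1.1.** *For every prime $p$ and every $n\geq 1$, there is a smooth projective surface $X$ over $k$, with $K_X$ ample and $H^1(X;\mathcal O_X)=0$, which has $n+1$ simply connected liftings $\mathcal X_0,\dots,\mathcal X_n$ that are homeomorphic and pairwise nondiffeomorphic. The lifting $\mathcal X_j$ is defined over $W[\zeta]$, where $\zeta$ is a root of unity of order $p^j$.*

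In characteristic two even the homotopy type can change, and no ramification is needed.

**Theorem 1.2.** *Let $p=2$. There is a smooth projective surface $X$ over $k$, with $K_X$ ample, $K_X^2=32$ and $\chi(\mathcal O_X)=12$, which has two simply connected liftings over $W$ such that one is spin and the other is not.*

We distinguish the liftings by the divisibility of the canonical class in integral cohomology. This invariant was used to distinguish smooth structures by Friedman, Moishezon and Morgan [6] and by Salvetti [15]. For surfaces of general type with $p_g>0$, its smooth invariance follows from the calculation of the Seiberg-Witten invariants [18], [7]. The next theorem determines how much it can vary between two liftings.

**Theorem 1.3.** *Let $X$ be a smooth projective surface over $k$ with $K_X$ ample and $H^1(X;\mathcal O_X)=0$. Let $\mathcal X$ and $\mathcal X'$ be simply connected liftings over $R$ which are isomorphic over $R/I$, where $I$ is a nonzero proper ideal. Let $d$ and $d'$ be the divisibilities of their canonical classes. Then $d/d'=p^{\pm j}$ for some $j\geq 0$, and if $j\geq 1$, then*
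$$v(I)\leq \frac1{p^{j-1}(p-1)}.$$
*For every $p$ and every $j\geq 1$, there are examples in which equality holds.*

Consequently the ramification in (1.1) cannot be avoided by any method based on Seiberg-Witten basic classes:

**Corollary 1.4.** *In the situation of* (1.3), *suppose that $p_g(X)>0$ and that $v(I)>1/(p-1)$. Then there is an orientation-preserving homeomorphism $\mathcal X_{\mathbb C}\to\mathcal X'_{\mathbb C}$ which identifies the canonical classes and the sets of basic classes. In particular this holds whenever the ramification index of $R$ is less than $p-1$.*

Let *deformation equivalence over $\mathbb Z$* be the equivalence relation generated by being geometric fibers of one smooth projective family over a connected noetherian scheme. Using several primes in succession, we obtain:

**Corollary 1.5.** *For every $m\geq 1$, there is a single deformation equivalence class over $\mathbb Z$ which contains, for each positive divisor $d$ of $m$, a simply connected complex surface whose canonical class is ample and has divisibility $d$.*

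Finally, the examples can be made arithmetic:

**Corollary 1.6.** *The first assertion of* (1.1) *holds with liftings which are defined over localizations of rings of integers of number fields.*

The proofs rest on the fact that a line bundle can become more divisible by $p$ upon reduction mod $p$. This is known. Maulik and Poonen give an example on an abelian surface [12, §3]. Raynaud [14, Théorème 4.1.2] showed that it cannot occur when the ramification index is less than $p-1$, and the inequality in (1.3) is a form of his result for a pair of liftings. To produce the phenomenon we use one of the canonical coordinates on the deformation space of an ordinary K3 surface, which are due to Deligne and Illusie [4] and Nygaard [13]. Our contribution is to make the line bundle in question the canonical bundle of a simply connected surface. The result is a smooth family over the connected scheme $\mu_{p^n,W}$, in which the diffeomorphism type of the fiber at $\zeta$ determines the order of $\zeta$.

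## 2. The obstruction to lifting a line bundle.

This section collects what we need about the formal Brauer group of Artin and Mazur [2]. The material is known. We give the arguments because we need them for every prime, including $2$.

Let $A$ be a complete noetherian local $W$-algebra with residue field $k$. Let $Y$ be a smooth connected projective surface over $k$ with $H^1(Y;\mathcal O_Y)=0$, and let $\mathcal Y$ be a formal deformation of $Y$ over $A$. For an Artin local $A$-algebra $B$ with residue field $k$, let $Y_B$ be the induced deformation, and set
$$U_B=1+\mathfrak m_B\mathcal O_{Y_B},\qquad G(B)=H^2(Y;U_B).$$
Cohomology is taken in the Zariski topology. For a complete local $B$, set $G(B)=\varprojlim G(B/\mathfrak m_B^i)$.

**Proposition 2.1.** *The functor $G$ is a smooth commutative formal group over $A$ of dimension $h^2(Y;\mathcal O_Y)$. There is an exact sequence, natural in $B$,*
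$$0\to \operatorname{Pic}Y_B\to \operatorname{Pic}Y\xrightarrow{\ o\ }G(B).$$

*Proof.* Let $B\to B'$ be a surjection whose kernel $J$ is killed by $\mathfrak m_B$. By flatness, the kernel of $U_B\to U_{B'}$ is $\mathcal O_Y\otimes_kJ$. Induction on the length gives $H^1(Y;U_B)=0$ for all $B$. Since $H^3$ vanishes, we get an exact sequence
$$0\to H^2(Y;\mathcal O_Y)\otimes J\to G(B)\to G(B')\to 0.\tag{$*$}$$
For every $B''\to B'$, the natural map
$$G(B\times_{B'}B'')\to G(B)\times_{G(B')}G(B'')$$
is then a map of extensions of $G(B'')$ by $H^2(Y;\mathcal O_Y)\otimes J$, and so it is bijective. By Schlessinger's criterion [16], $G$ is prorepresentable. By $(*)$ it is smooth, with tangent space $H^2(Y;\mathcal O_Y)$.

The last assertion follows from the cohomology sequence of
$$1\to U_B\to\mathcal O_{Y_B}^*\to\mathcal O_Y^*\to 1.\qquad\square$$

The exact sequence of (2.1) passes to the limit, because the automorphisms of a line bundle on $Y_B$ are scalars and therefore lift. Thus a line bundle $M$ on $Y$ extends to a formal deformation if and only if $o(M)=0$, and the extension is unique up to isomorphism. By Grothendieck's existence theorem [8, §5], the same holds for a projective deformation over a complete local ring.

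**Proposition 2.2.** *Let $\mathcal Y$ be a simply connected lifting of $Y$ over $R$, and let $\mathcal N$ be a line bundle on $\mathcal Y$. Then $c_1(\mathcal N_{\mathbb C})$ is divisible by $r$ in $H^2(\mathcal Y_{\mathbb C};\mathbb Z)$ if and only if there is a line bundle $M$ on $Y$ such that $M^r\cong\mathcal N|_Y$ and $o(M)=0$ in $G(R)$.*

*Proof.* Given such an $M$, let $\mathcal M$ be its extension to $\mathcal Y$. Then $\mathcal M^r\cong\mathcal N$ by uniqueness of extensions.

Conversely, suppose that $c_1(\mathcal N_{\mathbb C})$ is divisible by $r$. Since $\operatorname{Pic}\mathcal Y_{\mathbb C}$ is the group of integral $(1,1)$-classes, $\mathcal N_{\mathbb C}$ has an $r$-th root. The Picard scheme of the generic fiber is discrete, so this root is defined over the fraction field of a finite extension $R'$ of $R$. The scheme $\mathcal Y_{R'}$ is regular and its closed fiber is a principal prime divisor. Hence it has the same Picard group as its generic fiber, and the root extends to an $r$-th root of $\mathcal N_{R'}$. Its restriction $M$ to $Y$ satisfies $o(M)=0$ in $G(R')$. Finally, $G(R)\to G(R')$ is injective. $\square$

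**Proposition 2.3.** *Suppose that $h^2(Y;\mathcal O_Y)=1$ and that Frobenius is nonzero on $H^2(Y;\mathcal O_Y)$. Then $G$ is isomorphic over $A$ to the formal multiplicative group $\widehat{\mathbb G}_m$.*

*Proof.* Let $x$ be a coordinate on $G_k$, and consider the tautological point of $G_k$ with values in $k[x]/(x^{p+1})$. It is represented by a Čech cocycle $1+x\alpha+\cdots$, where $\alpha$ represents a nonzero element of $H^2(Y;\mathcal O_Y)$. The $p$-th power of this cocycle is $1+x^p\alpha^p$, whose class is nontrivial by the hypothesis and $(*)$. Thus $G_k$ has height one.

A one-dimensional formal group of height one over an algebraically closed field is isomorphic to $\widehat{\mathbb G}_m$, and all of its deformations are trivial [11]. $\square$

We shall also use the usual description of $o$ to first order (cf. [3]). If a deformation over $k[\epsilon]/(\epsilon^2)$ has Kodaira-Spencer class $\theta\in H^1(Y;T_Y)$, then $M$ extends to it if and only if
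$$\theta\cup c_1(M)=0\quad\text{in }H^2(Y;\mathcal O_Y).$$
Here $c_1(M)\in H^1(Y;\Omega_Y^1)$.

## 3. Double covers of K3 surfaces.

We now describe the complex surfaces which will occur as liftings. Let $Y$ be a K3 surface over an algebraically closed field of any characteristic, and let $N$ be an ample line bundle with $N^2=4m^2$. Suppose that $s_0,s_1,s_2\in H^0(Y;N)$ have no common zero, and that
$$X=\{s_0u^2+s_1uw+s_2w^2=0\}\subset Y\times\mathbb P^1$$
is smooth. The projection $\pi\colon X\to Y$ is finite of degree two. By adjunction $K_X=\pi^*N$, so that $K_X$ is ample.

In every characteristic, $H^1(Y;N^{\pm1})=0$ and $\operatorname{Pic}Y$ is torsion free [9, Chapters 1 and 2]. The exact sequence
$$0\to N^{-1}\boxtimes\mathcal O(-2)\to\mathcal O_{Y\times\mathbb P^1}\to\mathcal O_X\to0$$
shows that $X$ is connected and that $H^1(X;\mathcal O_X)=0$. We also obtain
$$K_X^2=8m^2,\qquad \chi(\mathcal O_X)=2m^2+4.$$

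If the ground field is $\mathbb C$ and $c_1(N)$ has divisibility $d$ in $H^2(Y;\mathbb Z)$, we shall say that $X$ is *of type* $(m,d)$.

**Proposition 3.1.** *Let $X$ be of type $(m,d)$ and let $X'$ be of type $(m,d')$. Then:*

(i) *$X$ is simply connected, and $K_X$ has divisibility $d$. In particular $X$ is spin if and only if $d$ is even.*

(ii) *$X$ and $X'$ are homeomorphic if and only if $d\equiv d'\bmod 2$.*

(iii) *If $d=d'$, then $X$ and $X'$ are deformation equivalent. If $d\neq d'$, then they are not diffeomorphic.*

*Proof.* The surface $X$ is a smooth ample divisor in the simply connected threefold $Y\times\mathbb P^1$. By the Lefschetz theorem, $X$ is simply connected and $\pi_*\colon H_2(X;\mathbb Z)\to H_2(Y;\mathbb Z)$ is onto. Hence $\pi^*c_1(N)$ and $c_1(N)$ take the same set of values on integral homology. Since $w_2(X)$ is the mod 2 reduction of $K_X$, this proves (i).

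The values of $K_X^2$ and $\chi(\mathcal O_X)$ give
$$b_2^+(X)=4m^2+7,\qquad b_2^-(X)=12m^2+39.$$
An indefinite unimodular form is determined by its rank, signature and parity. Thus (ii) follows from (i) and Freedman's theorem [5].

The moduli space of primitively polarized complex K3 surfaces of a given degree is irreducible [9, Chapter 6], and $h^0(Y;N)=2m^2+2$ is constant. Thus the surfaces of type $(m,d)$ are parametrized by a Zariski open subset of a vector bundle over an irreducible variety. This proves the first statement in (iii).

For the second, let $f\colon X\to X'$ be a diffeomorphism. It preserves orientation, since the two signatures are equal and nonzero. The Seiberg-Witten basic classes of a minimal surface of general type with $p_g>0$ are exactly $\pm K$, and they are invariant under orientation-preserving diffeomorphisms [18], [7, §§2–3]. Hence $f^*K_{X'}=\pm K_X$, and $d=d'$ by (i). $\square$

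## 4. The case where the obstruction is a root of unity.

We begin by choosing a K3 surface over $k$.

**Lemma 4.1.** *Let $a$ be a positive integer prime to $3$. There are a K3 surface $Y$ over $k$, a very ample line bundle $L$ on $Y$, and a divisor class $C$ such that:*

(i) *Frobenius is nonzero on $H^2(Y;\mathcal O_Y)$;*

(ii) *$L^2=4a^2$ and $L\cdot C=1$.*

*Proof.* Consider the quartics $F=x_0g_0+x_1g_1$, which contain the line $\ell=\{x_0=x_1=0\}$ in $\mathbb P^3$. This linear system embeds $\mathbb P^3-\ell$, so its general member is smooth away from $\ell$. It is also smooth along $\ell$, since general cubics $g_0$ and $g_1$ have no common zero there.

With respect to the standard generator, Frobenius on $H^2(\mathcal O)$ of a quartic is given by the coefficient of $(x_0x_1x_2x_3)^{p-1}$ in $F^{p-1}$. This coefficient is $1$ for $F=x_0x_1x_2x_3$, which belongs to our system. Hence a general member $Y$ is a K3 surface satisfying (i).

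Let $h$ be the hyperplane class and let $f=h-\ell$. The sections $x_0$ and $x_1$ generate $\mathcal O_Y(f)$. From $\ell^2=-2$ and $h\cdot\ell=1$ we find
$$f^2=0,\qquad h\cdot f=f\cdot\ell=3.$$
Put $b=2(a^2-1)/3$, which is a nonnegative integer, and let $L=h+bf$ and $C=\ell-bf$. Then $L$ is very ample, $L^2=4+6b=4a^2$, and $L\cdot C=(1+3b)-3b=1$. $\square$

For $n\geq 0$, let $A_n=W[q]/(q^{p^n}-1)$. This is a complete local ring with residue field $k$. Each $\zeta$ with $\zeta^{p^n}=1$ defines a local homomorphism $A_n\to W[\zeta]$ sending $q$ to $\zeta$.

**Proposition 4.2.** *Let $a$ be a positive integer prime to $3$, let $s$ be a positive multiple of $p^n$, and set $m=as$. There is a smooth projective family of surfaces $\mathcal X\to\operatorname{Spec}A_n$ with the following properties:*

(i) *The closed fiber $X$ has $K_X$ ample and $H^1(X;\mathcal O_X)=0$.*

(ii) *If $\zeta$ has order $p^j$, where $0\leq j\leq n$, then the lifting $\mathcal X_\zeta=\mathcal X\otimes_{A_n}W[\zeta]$ is of type $(m,s/p^j)$.*

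*Proof.* Take $Y$, $L$ and $C$ as in (4.1). We first find a deformation of $Y$ on which the obstruction to extending $L$ is a coordinate.

The cup product of $c_1(L)$ and $c_1(C)$ in $H^2(Y;\Omega_Y^2)\cong k$ is $L\cdot C=1$. Hence $c_1(L)\neq 0$ in $H^1(Y;\Omega^1_Y)$. Since $K_Y$ is trivial, Serre duality gives a class $\theta\in H^1(Y;T_Y)$ with $\theta\cup c_1(L)\neq0$. Since $H^2(Y;T_Y)=0$ [3], the deformation over $k[t]/(t^2)$ defined by $\theta$ extends to a formal deformation over $W[[t]]$.

By (2.3), we may identify the formal group of this deformation with $\widehat{\mathbb G}_m$. The obstruction $o(L)$ then becomes an element $q$ of $1+(p,t)W[[t]]$. By the choice of $\theta$, the image of $q$ in $k[t]/(t^2)$ is not $1$. Thus the coefficient of $t$ in $q$ is a unit, and
$$W[[t]]=W[[q-1]].$$

Restrict the deformation to the quotient $A_n$ of this ring, and let $N=L^s$. In $\widehat{\mathbb G}_m(A_n)$ we have $o(N)=q^s=1$. Hence the ample line bundle $N$ extends. By Grothendieck's algebraization theorem [8, §5], we obtain a smooth projective $A_n$-scheme $\mathcal Y$ with closed fiber $Y$, and an ample line bundle $\mathcal N$ on $\mathcal Y$ extending $N$. The relative canonical bundle of $\mathcal Y$ is trivial by uniqueness of extensions, and $H^1(\mathcal O)$ vanishes on every fiber by semicontinuity. Thus all the geometric fibers are K3 surfaces.

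Next we compute the divisibility of $\mathcal N$ on the lifting $\mathcal Y_\zeta$. Suppose that $M^r\cong L^s$ on $Y$. Intersecting with $C$ shows that $r$ divides $s$. Since $\operatorname{Pic}Y$ is torsion free, $M\cong L^{s/r}$. The obstruction to extending $M$ to $\mathcal Y_\zeta$ is therefore $\zeta^{s/r}$, and it is trivial exactly when $r$ divides $s/p^j$. By (2.2), the divisibility of $\mathcal N$ on $\mathcal Y_\zeta$ is $s/p^j$.

Finally, choose general sections $s_0,s_1,s_2$ of $N$. They have no common zero. The surface $X\subset Y\times\mathbb P^1$ which they define is smooth by Bertini's theorem, because $N\boxtimes\mathcal O(2)$ is very ample. It satisfies (i) by Section 3. Since $H^1(Y;N)=0$, the $s_i$ extend to sections of $\mathcal N$, and these define a divisor
$$\mathcal X\subset\mathcal Y\times_{A_n}\mathbb P^1_{A_n}.$$
Its equation is not a zero divisor on the closed fiber, so $\mathcal X$ is flat, and hence smooth, along $X$. By properness, $\mathcal X$ is smooth over $A_n$ and the extended sections have no common zero. Since $N^2=4m^2$, the lifting $\mathcal X_\zeta$ is of type $(m,s/p^j)$. $\square$

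*Proof of Theorem 1.1.* Apply (4.2) with $a=1$ and $s=2p^n$. A root of unity of order $p^j$ gives a lifting of type $(2p^n,2p^{n-j})$. For $0\leq j\leq n$, the integers $2p^{n-j}$ are even and distinct. The theorem now follows from (3.1). $\square$

*Proof of Theorem 1.2.* Apply (4.2) with $p=2$, $n=1$, $a=1$ and $s=2$. The roots of unity $1$ and $-1$ lie in $W$. They give liftings of types $(2,2)$ and $(2,1)$, and by (3.1) only the first is spin. $\square$

*Proof of Corollary 1.5.* It suffices to show that, for each $d$ dividing $m$, surfaces of type $(m,d)$ exist and are deformation equivalent over $\mathbb Z$ to those of type $(m,m)$. The latter exist by (4.2) with $a=1$ and $n=0$.

Write $m/d=p_1^{n_1}\cdots p_r^{n_r}$, where the primes $p_i$ are distinct and $3$ comes last if it occurs. Let $a_i=p_1^{n_1}\cdots p_i^{n_i}$, with $a_0=1$. For $1\leq i\leq r$, the integer $a_{i-1}$ is prime to $3$. We may therefore apply (4.2) in characteristic $p_i$, with $n=n_i$, $a=a_{i-1}$ and $s=m/a_{i-1}$. This gives a family over a connected base having fibers of types $(m,m/a_{i-1})$ and $(m,m/a_i)$. By (3.1)(iii), these families can be joined by deformations over $\mathbb C$. Since $m/a_r=d$, the corollary follows. $\square$

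*Proof of Corollary 1.6.* Let $\mathcal X_j$, defined over $R$, be one of the liftings constructed for (1.1), and let $(m,d)$ be its type. A high power of the relative canonical bundle embeds $\mathcal X_j$ in a projective space. We obtain a morphism from $\operatorname{Spec}R$ to the open subscheme $H$ of a Hilbert scheme over $\mathbb Z$ which parametrizes smooth surfaces. Let $Z$ be the closure of the image, with its reduced structure. It is integral, of finite type and dominant over $\mathbb Z$. Since $k=\overline{\mathbb F}_p$, the point $z\in Z$ defined by $X$ is closed.

Every irreducible component of $Z_{\mathbb C}$ contains a point given by an embedding of the function field of $Z$ in $\mathbb C$. Such an embedding extends to the fraction field of $R$, which has the cardinality of the continuum. Since (4.2) holds for every complex embedding, the fiber at this point has type $(m,d)$. By Ehresmann's theorem, the fiber at every point of $Z(\mathbb C)$ is diffeomorphic to a surface of type $(m,d)$.

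Now extend $p$ to a system of parameters $p,y_2,\dots,y_e$ of $\mathcal O_{Z,z}$. A minimal prime over $(y_2,\dots,y_e)$ defines an integral curve in $Z$ which contains $z$ and dominates $\operatorname{Spec}\mathbb Z$. The local ring of its normalization at a point over $z$ is a localization of the ring of integers of a number field. Pull back the universal family to this ring, and embed the residue field in $k$ compatibly with the given embedding of the residue field of $z$. We obtain a lifting of $X$ which is diffeomorphic to $\mathcal X_j$. $\square$

## 5. The case where the liftings are congruent modulo an ideal.

To prove (1.3) we need the standard estimate for the torsion points of a formal group. Let $G$ be a smooth commutative formal group over $R$, with coordinates vanishing at the identity. For $x=(x_1,\dots,x_g)\in G(R)$, put $v(x)=\min_iv(x_i)$.

**Lemma 5.1.** *A nonzero torsion point $x\in G(R)$ has order $p^j$ for some $j\geq 1$, and*
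$$v(x)\leq\frac1{p^{j-1}(p-1)}.$$

*Proof.* Multiplication by an integer prime to $p$ is an automorphism of $G$, so the order of $x$ is a power of $p$. Modulo $p$, multiplication by $p$ factors through Frobenius. Thus
$$[p](y)=py+p\,\phi(y)+\psi(y),$$
where the terms of $\phi$ have degree at least $2$ and those of $\psi$ have degree at least $p$.

If $y\neq0$ and $v(y)>1/(p-1)$, the linear term dominates, so that $v([p]y)=1+v(y)$. Repeating this argument, we see that $y$ has infinite order. Hence every nonzero torsion point $y$ satisfies $v(y)\leq1/(p-1)$, and so
$$v([p]y)\geq\min\{1+v(y),\,p\,v(y)\}=p\,v(y).$$
It follows that $p^{j-1}v(x)\leq v([p^{j-1}]x)\leq 1/(p-1)$. $\square$

*Proof of Theorem 1.3.* Identify the closed fibers by means of the given isomorphism over $R/I$. Let $G$ and $G'$ be the formal groups of $\mathcal X$ and $\mathcal X'$, and let $o$ and $o'$ be the obstruction homomorphisms. By (2.2), there is a line bundle $M$ on $X$ with $M^d\cong K_X$ and $o(M)=0$.

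The bundle $M$ extends to $\mathcal X\otimes R/I\cong\mathcal X'\otimes R/I$. Hence $o'(M)$ vanishes in $G'(R/I)$, which means that $v(o'(M))\geq v(I)$. Moreover $K_X$ extends to $\mathcal X'$, so that $d\cdot o'(M)=0$. By (5.1), the order of $o'(M)$ is a power $p^i$ dividing $d$, and either $i=0$ or
$$v(I)\leq\frac1{p^{i-1}(p-1)}.$$
Now $M^{p^i}$ is a $(d/p^i)$-th root of $K_X$ which extends to $\mathcal X'$. By (2.2), $d/p^i$ divides $d'$.

Reversing the roles of the liftings, we find that $d'/p^{i'}$ divides $d$, where $i'$ satisfies the same condition as $i$. Thus $d/d'=p^{\pm j}$ with $j\leq\max(i,i')$, and the inequality follows.

To see that it is sharp, apply (4.2) with $n=j$, and let $\zeta$ have order $p^j$. Over $R=W[\zeta]$, the fibers at $q=1$ and $q=\zeta$ are isomorphic modulo $I=(\zeta-1)$. The ratio of their divisibilities is $p^j$, and $v(\zeta-1)=1/\big(p^{j-1}(p-1)\big)$. $\square$

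*Proof of Corollary 1.4.* By (1.3), $d=d'$. The two complex surfaces have ample canonical bundles and the same values of $K^2$ and $\chi=\chi(\mathcal O_X)\geq 2$. Being simply connected, they are not ball quotients, so $K^2<9\chi$ [19]. Hence
$$b_2^+=2\chi-1\geq3,\qquad b_2^-=10\chi-1-K^2\geq2.$$
Their intersection forms are indefinite, with the same rank, signature and parity, and so they are isomorphic.

The two primitive vectors $K/d$ have the same square. If $d$ is odd, both are characteristic. If $d$ is even, the forms are even and neither vector is characteristic. By Wall's theorem [17], the isometries of a unimodular lattice with $b_2^\pm\geq2$ act transitively on the primitive vectors of given square and type. Thus some isometry carries one canonical class to the other, and by Freedman's theorem it is induced by an orientation-preserving homeomorphism. This homeomorphism identifies the basic classes, which are $\pm K$.

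For the last statement, take $I$ to be the maximal ideal of $R$. $\square$

## 6. Some open questions.

**Unramified liftings.** Let $p$ be odd. Must two simply connected liftings over $W$ of the same surface be diffeomorphic? Our results do not decide this. In the situation of (1.4), a counterexample would consist of two homeomorphic surfaces with the same basic classes, so that a different smooth invariant would be needed to detect it.

**Components over the integers.** By (1.5), neither the divisibility of the canonical class nor the parity of the intersection form is invariant under deformation equivalence over $\mathbb Z$. It would be interesting to know how much coarser this relation is than deformation equivalence over $\mathbb C$. For example, how many diffeomorphism types of simply connected surfaces can a single class over $\mathbb Z$ contain, as a function of $K^2$? For $K^2=8m^2$, our construction gives at least as many as there are divisors of $m$.
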